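\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Treewidth of components of a cube coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Color the vertices of a triangulated $d$-dimensional lattice cube with side $n$ so that every face has at most $m+1$ colors. We show that some color spans a graph of treewidth at least of order $n^{d-m-1}$, which is optimal. The same method gives the optimal dependence on the first Betti number in the Balitskiy--Berdnikov inequality for the Urysohn $1$-width of fibers of maps of a cube.
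\end{abstract}

\maketitle

\section{Introduction}

Cut the cube $Q=[1,n]^d$ into unit cubes, and let $T$ be any triangulation that refines this partition without adding vertices. By Lebesgue's covering theorem, $d$ colors on the vertices of $T$ force a monochromatic path between opposite facets. Fewer colors force more. With $m+1$ colors some monochromatic component has at least of order $n^{d-m}$ vertices, as many as a $(d-m)$-dimensional section of $Q$. This was shown in~\cite{mp} for $m=1$, and by Karasev~\cite{kar} and Matdinov~\cite{mat} for all $m$.

The count says nothing about the shape, since a long path also has many vertices. Must some color be as hard to cut as a $(d-m)$-dimensional grid, that is, have treewidth of order $n^{d-m-1}$? Recall that a graph has \emph{treewidth} at most $w$ if its vertices can be assigned nonempty subtrees of a finite tree so that adjacent vertices get intersecting subtrees and no point lies in more than $w+1$ subtrees.

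Berger, Dvo\v{r}\'ak and Norin~\cite{bdn} took up the case $d=3$, $m=1$, for the triangulation by nondecreasing diagonals. They proved that a set separating two opposite facets spans a graph of treewidth at least $n/\sqrt{18}-1$, and that two colors force the treewidth of one of them to tend to infinity with $n$. In general, a graph of bounded degree and treewidth $w$ has a $2$-coloring with components of size $O(w+1)$~\cite{adov}, so doubling the colors and applying~\cite{kar,mat} gives the order $n^{d-2m-1}$. This is void for $d\le 2m+1$. As far as we know, it was open even whether three colors in dimension $4$ or $5$ force unbounded treewidth.

We answer the question for all $d$ and $m$. Put $\kappa=2^{-d^3-2d}$.

\begin{theorem}
\label{tw}
Let $0\le m\le d-2$, and let the vertices of $T$ be colored, in any number of colors, so that every face of $T$ has at most $m+1$ colors. Then the vertices of some color induce in the $1$-skeleton of $T$ a graph of treewidth at least
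$$
\frac{\kappa}{m+1}\,n^{d-m-1}-1.
$$
For $m=d-2$ this holds with $1$ in place of $\kappa$.
\end{theorem}

\begin{remark}
\label{tw-sharp}
The order of growth is optimal. Take the standard brick coloring of $\mathbb Z^m$ in $m+1$ colors, whose components are bounded even when all diagonals count as edges, and color a vertex of $T$ by its first $m$ coordinates. For $m\le d-1$, slicing a component along the last coordinate shows that its treewidth is $O(n^{d-m-1})$. We make no attempt to optimize $\kappa$.
\end{remark}

The question has a metric counterpart. The \emph{Urysohn $1$-width} of a compact space is the infimum of those $\epsilon$ for which it has a finite open covering by sets of diameter less than $\epsilon$, no three of which meet. A map of a cube may have only fibers of tiny $1$-width. Balitskiy and Berdnikov~\cite{bb} showed that this requires complicated fibers: if $f$ is a piecewise linear map from $[0,1]^{m+2}$ to an $m$-dimensional complex and all its fibers have first Betti number at most $\beta$, then some fiber has $1$-width at least $1/(2\beta m+m^2+m+1)$. We replace the order $\beta^{-1}$ by the correct order $\beta^{-1/3}$, and find the exponent in all dimensions.

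\begin{theorem}
\label{width}
Let $f$ be a piecewise linear map from $[0,1]^d$ to a simplicial complex of dimension $m$, where $p=d-m\ge 2$. If every fiber of $f$ has first Betti number at most $\beta$, then some fiber has $1$-width at least
$$
c(d)\,(\beta+1)^{-\frac{1}{2p-1}},
$$
where $c(d)>0$ depends only on $d$.
\end{theorem}

\begin{remark}
\label{width-sharp}
For $d\le 2m+1$ the exponent is optimal, by a construction going back to Gromov~\cite{gro88}. Triangulate $[0,1]^{2p-1}$ into $O(n^{2p-1})$ simplices of diameter $O(1/n)$. In the barycentric subdivision give color $i$ to the barycenters of the faces of dimensions $2i$ and $2i+1$. This defines a simplicial map to $\Delta^{p-1}$. Every color spans a graph, and every fiber projects to one of these graphs with displacement $O(1/n)$. So the fibers have $1$-width $O(1/n)$, and they consist of $O(n^{2p-1})$ cells. It remains to multiply the map by the identity of $[0,1]^{d-2p+1}$. For $d>2m+1$ the width is known to be bounded below whatever $\beta$ is.
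\end{remark}

Both proofs rest on an analogue of the theorem of~\cite{mat}. There the sets of colors are handled one cardinality at a time, each set on its own, with the help of a sparse section of the cube found by the Dirichlet principle. Nothing is required of the nerve except its dimension. We cannot quote the resulting theorem, because our auxiliary coverings are much finer than the lattice and a unit cube may meet arbitrarily many of their sets. Lemma~\ref{sections} takes its place, and also uses sparse sections: to every set of colors it assigns sections that miss what these colors have in common. The random choice of points in that lemma follows~\cite{gro10,kar12}. The idea of interpolating between tree-like decompositions over the nerve, losing only one dimension, comes from~\cite{bb}; we do it by the single formula~\eqref{psi}. Section~\ref{corollaries-sec} collects further consequences.

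\section{Proof of Theorem~\ref{tw}}
\label{tw-sec}

Distances are taken in the maximum norm $\|\cdot\|$; lower bounds for widths in this norm imply the Euclidean ones. The \emph{multiplicity} of a covering is the largest number of its sets with a common point. The \emph{carrier} of a point of a simplicial complex is the smallest face containing it.

\begin{definition}
A \emph{soft coloring} of a cube $Q$ is a finite family of continuous functions $\lambda_c\ge 0$ with sum $1$, at most $m+1$ of which are nonzero at any point. We regard it as a map $\lambda\colon Q\to N$, where the faces of the complex $N$ are the sets of at most $m+1$ colors. A \emph{chart} of the color $c$ is a continuous map $t_c$ from $\{\lambda_c>0\}$ to a finite graph $\Gamma_c$.
\end{definition}

The argument has three steps:
\begin{itemize}
\item turn the tree decompositions into charts with values in trees;
\item merge all the charts into one real function, which gives a covering of multiplicity $m+2$ by small sets;
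\item show, one set of colors at a time, that these sets cannot all be too small.
\end{itemize}

Suppose that every color induces a graph of treewidth at most $w$, and let $\Gamma_c(v)\subseteq\Gamma_c$ be the corresponding subtrees. Let $\lambda_c(x)$ be the sum of the barycentric coordinates of $x$ at the vertices of color $c$. This is a soft coloring. Let $F_c$ be the subcomplex of $T$ spanned by the color $c$. Where $\lambda_c>0$, discarding the other coordinates and normalizing gives a continuous map $x\mapsto x_c\in F_c$.

For a face $\sigma$ of $F_c$ the subtrees $\Gamma_c(v)$, $v\in\sigma$, meet pairwise, so their union is contractible. By induction over the skeleta there is a continuous map $s_c\colon F_c\to\Gamma_c$ that sends every face into its union of subtrees. Put $t_c(x)=s_c(x_c)$. If $t_c(x)=\tau$, then the carrier of $x$ has a vertex $v$ of color $c$ with $\tau\in\Gamma_c(v)$, and $\|x-v\|<1$. Hence every level set of $t_c$ is covered by $w+1$ open unit balls centered at lattice points.

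To merge the charts we use the following lemma, stated in the generality needed in Section~\ref{width-sec}.

\begin{lemma}
\label{merge}
Let $\mu_c\ge 0$ be finitely many continuous functions on $Q$ with no common zero. Let $t_c\colon\{\mu_c>0\}\to\Gamma_c$ and $h_c\colon\Gamma_c\to[1,\infty)$ be continuous. Define a positive continuous function by
\begin{equation}
\label{psi}
\psi(x)=\max_c\frac{\mu_c(x)}{h_c(t_c(x))},
\end{equation}
where the fraction is zero if $\mu_c(x)=0$. Let $K$ be a nonempty connected set on which $\psi$ and all the $\mu_c$ are constant, and call $c$ \emph{active} if $\mu_c>0$ on $K$. Suppose that for every active $c$ the set $t_c(K)$ lies in a rooted tree in $\Gamma_c$ on which $h_c$ equals one plus the distance to the root along the tree. Then $K$ is covered by level sets of the charts $t_c$, one for each active color.
\end{lemma}

\begin{proof}
For an active $c$ put $a_c=\mu_c/\psi$, a constant on $K$. Every $x\in K$ satisfies $h_c(t_c(x))\ge a_c$ for all active $c$, with equality for at least one of them. The connected set $t_c(K)$ lies in a single component of the part $\{h_c\ge a_c\}$ of the rooted tree. Such a component has at most one point $\tau_c$ with $h_c(\tau_c)=a_c$. So equality for $c$ means $t_c(x)=\tau_c$.
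\end{proof}

The passage from a map to a covering is standard.

\begin{lemma}
\label{cover}
Let $\Phi\colon X\to Z$ be a continuous map of compact metric spaces with $\dim Z\le k$. Let $\mathcal W$ be a family of open subsets of $X$ such that every connected component of every fiber lies in a member of $\mathcal W$. Then $\mathcal W$ is refined by a finite open covering of $X$ of multiplicity at most $k+1$.
\end{lemma}

\begin{proof}
In a compact space a component is the intersection of its clopen neighborhoods. So the fiber over $z$ splits into finitely many disjoint compact sets, each contained in a member of $\mathcal W$. Enlarge them to disjoint open sets with the same property. These cover the preimage of a neighborhood of $z$. Refine the neighborhoods to a finite open covering of $Z$ of multiplicity at most $k+1$, and split the preimage of each of its sets accordingly.
\end{proof}

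Now take any soft coloring with charts in trees, and suppose that every level set of every chart is covered by $W$ open unit balls. Root the trees, let $h_c$ be one plus the distance to the root, and put $\mu_c=\lambda_c$. The target of
$$
\Phi=(\lambda,\psi)\colon Q\to N\times[0,1]
$$
has dimension at most $m+1$. By Lemma~\ref{merge} every component of a fiber of $\Phi$ is covered by $(m+1)W$ of our balls. By Lemma~\ref{cover} there is a finite open covering $\{U_v\}$ of $Q$ of multiplicity at most $m+2$ in which every $U_v$ is covered by $(m+1)W$ of the balls. Let $S_v$ be the set of their centers. The last step is the following.

\begin{lemma}
\label{sections}
Let $0\le k<d$ and $L\ge 1$ be integers, and let $P$ be a finite simplicial complex of dimension at most $k$. Suppose that every vertex $v$ of $P$ is given a set $S_v\subset\mathbb R^d$ with $|S_v|<\kappa L^{d-k}$. Then there is a continuous map $g\colon P\to[1,L]^d$ such that, for every $y\in P$, some vertex $v$ of the carrier of $y$ satisfies $\dist(g(y),S_v)\ge 1$.
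\end{lemma}

Let $\pi\colon Q\to P$ be a map to the nerve of $\{U_v\}$ given by a partition of unity. If $(m+1)W<\kappa n^{d-m-1}$, the lemma applies with $k=m+1$ and $L=n$. By Brouwer's theorem there is a point $x=g(\pi(x))$. It lies in $U_v$ for every vertex $v$ of the carrier of $\pi(x)$, so $\dist(x,S_v)<1$ for all these $v$. This contradicts the lemma. Therefore
\begin{equation}
\label{soft-bound}
(m+1)W\ge\kappa\, n^{d-m-1},
\end{equation}
and $W=w+1$ gives the first claim of the theorem.

If $m=d-2$, then $\{U_v\}$ has multiplicity at most $d$. By Lebesgue's theorem a connected component of some $U_v$ meets two opposite facets, and hence all $n$ lattice hyperplanes parallel to them. An open unit ball centered at a lattice point meets only one of these hyperplanes. So $(m+1)(w+1)\ge n$, which is the second claim.

\begin{proof}[Proof of Lemma~\ref{sections}]
Let $\Lambda=\{1,\dots,L\}^d$. For a face $D$ of $P$ put
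$$
\Omega_D=\{z\in\Lambda:\ \dist(z,S_v)<2\text{ for all }v\in D\}.
$$
Then $\Omega_D\subseteq\Omega_{D'}$ for $D'\subseteq D$, and $|\Omega_D|\le M$, where $M=4^d\max_v|S_v|$.

We shall choose a point $z_D\in\Lambda$ for every face $D$. Given a set $I\subseteq\{1,\dots,d\}$ and faces $D_i\subseteq D$, $i\in I$, any two of which are comparable by inclusion, call
$$
E=\{x\in\mathbb R^d:\ x_i=(z_{D_i})_i\text{ for all }i\in I\}
$$
a \emph{section of type $D$}. Since $|D|\le d$, there are at most $B=2^{d^2}$ ways to specify such a section. We claim that the points can be chosen so that
\begin{equation}
\label{sparse}
|E\cap\Omega_D|\le B^{|D|}ML^{-|I|}
\end{equation}
for every section $E$ of type $D$.

We use induction on $|D|$; different faces of the same cardinality are treated independently. Suppose that the points of all proper faces of $D$ have been chosen, and take $z_D\in\Lambda$ uniformly at random. Fix $I$ and the faces $D_i$. Let $I'=\{i\in I: D_i\ne D\}$, and let $E'$ be defined by the equations with $i\in I'$ only. If $I'$ is nonempty, then $E'$ is a section of type $D'$, where $D'$ is the largest of the faces $D_i$, $i\in I'$. By induction,
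$$
|E'\cap\Omega_D|\le|E'\cap\Omega_{D'}|\le B^{|D|-1}ML^{-|I'|}.
$$
The resulting bound on $|E'\cap\Omega_D|$ also holds if $I'$ is empty. Each point of $E'\cap\Omega_D$ belongs to $E$ with probability $L^{|I'|-|I|}$, so the expectation of $|E\cap\Omega_D|$ is at most $B^{|D|-1}ML^{-|I|}$. By Markov's inequality, \eqref{sparse} fails with probability less than $1/B$. Hence some $z_D$ works for all sections of type $D$, and the claim follows.

By assumption $B^dM<L^{d-k}$. So a section of type $D$ with $|I|\ge d-k$ misses $\Omega_D$.

Now we define $g$. In the barycentric subdivision of $P$ a point $y$ is a convex combination, with positive weights $s_0,\dots,s_j$, of the barycenters of faces $C_0\subsetneq\dots\subsetneq C_j$. Here $j\le k$ and $C_j$ is the carrier of $y$. Cut $[0,d]$ into consecutive intervals $J_0,\dots,J_j$ of lengths $ds_0,\dots,ds_j$, and put
$$
g(y)_i=\sum_{l=0}^{j}\operatorname{length}\bigl(J_l\cap[i-1,i]\bigr)\,(z_{C_l})_i,\qquad i=1,\dots,d.
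$$
The formula is unchanged by inserting faces with zero weights, so $g$ is continuous, and it takes values in $[1,L]^d$.

At most $j$ of the intervals $[i-1,i]$ have a cut point in their interior. For every other $i$ we have $g(y)_i=(z_{C_l})_i$ for some $l$. Thus $g(y)$ lies in a section of type $C_j$ with $|I|\ge d-k$. Rounding the coordinates of $g(y)$ down gives a point $z\in\Lambda$ of the same section with $\|z-g(y)\|<1$. Since $z\notin\Omega_{C_j}$, some $v\in C_j$ has $\dist(z,S_v)\ge 2$, and then $\dist(g(y),S_v)\ge 1$.
\end{proof}

\section{Proof of Theorem~\ref{width}}
\label{width-sec}

In this section $Q=[0,1]^d$. Assume that all fibers have $1$-width less than $\epsilon$. The charts will now take values in graphs with few cycles. We merge them where many colors meet, after steering away from the cycles with Lemma~\ref{sections}. Where few colors meet, no merging is needed.

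Let $F$ be a nonempty fiber. It has a finite open covering of multiplicity at most $2$ by sets of diameter less than $\epsilon$. Since $F$ is a polyhedron, we may pass to components and assume that these sets are path connected. A partition of unity gives a map $t\colon F\to\Gamma$ to the nerve, which is a graph. Every cycle of $\Gamma$ is homotopic to the image of a loop running through the corresponding sets, so the first Betti number of $\Gamma$ is at most $\beta$. Preimages of points under $t$ have diameter less than $\epsilon$, and preimages of closed edges have diameter less than $2\epsilon$.

The map $t$ extends to a neighborhood of $F$ in $Q$. By compactness both diameter bounds survive on a smaller neighborhood, and this neighborhood contains $f^{-1}(O)$ for an open set $O$ around the point $f(F)$. Refine the sets $O$ to a finite open covering of $f(Q)$ of multiplicity at most $m+1$, and pull back a partition of unity. We get a soft coloring $\lambda\colon Q\to N$ with charts $t_c$ that satisfy the same three bounds.

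Choose a spanning forest in each $\Gamma_c$ and root its trees. On the forest let $h_c$ be one plus the distance to the root along the forest. At most $\beta$ edges remain. Extend $h_c$ over them to a continuous function with values at least $1$ and finite level sets. Form a set $S_c$ by taking one point from the preimage of each remaining closed edge, whenever this preimage is nonempty. Then $|S_c|\le\beta$, and
\begin{equation}
\label{forest}
t_c(x)\text{ lies in the forest whenever }\dist(x,S_c)\ge 2\epsilon.
\end{equation}

Put $R=3(m+1)\epsilon$ and $L=\lfloor 1/(2R)\rfloor-1$. We shall derive a contradiction from the assumption
\begin{equation}
\label{few}
L\ge 1\quad\text{and}\quad(m+1)\beta<\kappa L^{2p-1}.
\end{equation}
This proves the theorem, because the failure of \eqref{few} gives
$$
\frac1{6(m+1)\epsilon}<2+\Bigl(\frac{(m+1)\beta}{\kappa}\Bigr)^{\frac1{2p-1}}.
$$

Let $\theta=1/(2m+2)$, and let $A\subseteq N$ be the closed set of points that have at least $p$ barycentric coordinates greater than or equal to $\theta$. We first construct a continuous map $g\colon N\to[2R,1-2R]^d$ such that
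\begin{equation}
\label{avoid}
\dist(g(y),S_c)\ge 2R\quad\text{whenever }y\in A\text{ and }y_c\ge\theta.
\end{equation}
If $A$ is empty, a constant map will do. Otherwise let $P$ be the complex whose vertices are the faces $D$ of $N$ with $|D|\ge p$, and whose faces are the chains of such $D$. Its dimension is at most $k=m+1-p$, and $d-k=2p-1$. For $y\in A$ put
$$
b_D(y)=\frac1\theta\operatorname{length}\bigl\{s\in(0,\theta):\ \{c: y_c>s\}=D\bigr\}.
$$
These functions are continuous and sum to $1$. The sets $D$ with $b_D(y)>0$ form a chain, and each of them contains all $c$ with $y_c\ge\theta$. So we have a map $b\colon A\to P$.

Give the vertex $D$ the set $\frac1{2R}\bigcup_{c\in D}S_c$. By \eqref{few}, Lemma~\ref{sections} applies and gives a map $g'\colon P\to[1,L]^d$. The map $2R\,g'\circ b$ satisfies \eqref{avoid} and takes values in $[2R,1-2R]^d$. Extend it from $A$ to $N$ by Tietze's theorem to obtain $g$.

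Now put
$$
u(x)=x-g(\lambda(x)),\qquad X=\{x\in Q:\ \|u(x)\|\le R\}.
$$
Let $\mu_c=\max(\lambda_c-\theta,0)$. These functions have no common zero, so \eqref{psi} defines $\psi$. Choose a continuous function $\eta\ge0$ on $N$ that vanishes exactly on $A$, and consider on $X$ the continuous map
$$
\Psi(x)=\Bigl(\lambda(x),\ \psi(x),\ \bigl(\eta(\lambda(x))\,\mu_c(x)\,h_c(t_c(x))\bigr)_c\Bigr),
$$
where the product with index $c$ is zero if $\mu_c(x)=0$. Let $Z=\Psi(X)$.

We claim that $\dim Z\le d-1$. Look at the fiber of the projection $Z\to N$ over a point $y$. If $y\in A$, only the coordinate $\psi$ varies, so the fiber has dimension at most $1\le p-1$. If $y\notin A$, at most $p-1$ of the $\mu_c$ are positive, and the corresponding coordinates determine $\psi$. So the fiber embeds in $\mathbb R^{p-1}$. Hurewicz's theorem~\cite{eng} says that the dimension of a compact metric space is at most the dimension of its image under a continuous map plus the largest dimension of a fiber. Hence $\dim Z\le m+p-1=d-1$.

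Next, let $K$ be a component of a fiber of $\Psi$, and let $y$ be the value of $\lambda$ on $K$. If $y\notin A$, then $h_c\circ t_c$ is constant on $K$ for any $c$ with $\mu_c>0$. The level sets of $h_c$ are finite, so $t_c$ is constant on $K$, and $K$ has diameter less than $\epsilon$. If $y\in A$, then \eqref{avoid} gives $\dist(x,S_c)\ge R\ge2\epsilon$ for all $x\in K$ and all $c$ with $\mu_c>0$. By \eqref{forest}, Lemma~\ref{merge} applies, so the connected set $K$ is covered by $m+1$ sets of diameter less than $\epsilon$.

In both cases $K$ has diameter at most $(m+1)\epsilon<R/2$. So does $u(K)$, because $\lambda$ is constant on $K$. By Lemma~\ref{cover}, $X$ has a finite open covering $\{V_i\}$ of multiplicity at most $d$ in which every $u(V_i)$ has diameter less than $R/2$.

Choose points $x_i\in V_i$ and a subordinate partition of unity $\rho_i$, and put $u'=\sum_i\rho_i\,u(x_i)$. Then $\|u'-u\|<R/2$ on $X$, and $u'(X)$ lies in a finite union of simplices of dimension at most $d-1$. Take a vector $a\notin u'(X)$ with $\|a\|<R/2$. Extend $e=u'-a-u$ from $X$ to a continuous map on $Q$ with $\|e\|\le R$. The map $u+e$ has no zero in $X$, by the choice of $a$. It has no zero outside $X$, where $\|u\|>R$. Thus $x\mapsto g(\lambda(x))-e(x)$ is a continuous map of $Q$ into itself without fixed points. This contradicts Brouwer's theorem and completes the proof. \qed

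\section{Some corollaries}
\label{corollaries-sec}

The first consequence extends the partition theorem of~\cite{bdn} to every dimension.

\begin{corollary}
For $d\ge2$, the least number of colors that suffices, for all $n$, to color the vertices of $T$ with every color inducing a graph of treewidth bounded independently of $n$ is exactly $d$. The same holds for the grid $\{1,\dots,n\}^d$ with all diagonals.
\end{corollary}

\begin{proof}
Remark~\ref{tw-sharp} with $m=d-1$ gives such a coloring in $d$ colors, even when all diagonals are present. With $d-1$ colors, Theorem~\ref{tw} gives a color of treewidth at least $n/(d-1)-1$, and adding edges cannot decrease the treewidth.
\end{proof}

For continuous maps we get a fiber that itself satisfies a waist inequality.

\begin{corollary}
Let $f$ be a continuous map from $[1,n]^d$ to a metric space of covering dimension at most $m$, where $m\le d-2$. Then $f$ has a fiber $F$ with the following property: every continuous map from $F$ to a finite tree has a level set that cannot be covered by fewer than $\frac{\kappa}{m+1}n^{d-m-1}$ open unit balls.
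\end{corollary}

\begin{remark}
For $d\le 2m+1$ trees cannot be replaced by arbitrary graphs here, as the maps in Remark~\ref{width-sharp} show.
\end{remark}

\begin{proof}
Let $W$ be the largest integer less than $\frac{\kappa}{m+1}n^{d-m-1}$. Suppose that every fiber $F$ has a map $t$ to a finite tree with each level set covered by $W$ open unit balls. Extend $t$ to the cube. The bound $W$ persists on a small neighborhood of $F$. Indeed, otherwise there would be values $\tau_i\to\tau$ and points $x_i$ approaching $F$, with $t(x_i)=\tau_i$, outside the balls that cover $F\cap t^{-1}(\tau)$. A limit point of the $x_i$ would be an uncovered point of this set. As in Section~\ref{width-sec}, we obtain a soft coloring whose charts are restrictions of these maps. This contradicts~\eqref{soft-bound}.
\end{proof}

The constant in Theorem~\ref{width} is small. When $\beta$ is small too, the following explicit bound is preferable. It improves the bound of~\cite{bb} for all $m\ge1$ and all $\beta$.

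\begin{corollary}
Under the assumptions of Theorem~\ref{width}, if $d=m+2$, then some fiber has $1$-width at least $\frac{1}{(m+1)(\beta+1)}$.
\end{corollary}

\begin{proof}
Suppose that all fibers have $1$-width less than $\epsilon=\frac1{(m+1)(\beta+1)}$, and take the soft coloring and the charts of Section~\ref{width-sec}. This time choose a root in every component of $\Gamma_c$, and let $h_c$ be one plus the distance to the root in the whole graph. Put $\mu_c=\lambda_c$.

In each component of $\Gamma_c$ the sublevel sets of $h_c$ are connected. So if a component of $\{h_c\ge a\}$ has $r$ points with $h_c=a$, then $\Gamma_c$ has at least $r-1$ independent cycles, and $r\le\beta+1$. The proof of Lemma~\ref{merge} now shows that every component of a fiber of $(\lambda,\psi)$ is covered by $(m+1)(\beta+1)$ level sets of charts. Hence it has diameter less than $1$. By Lemma~\ref{cover} the unit cube has a finite open covering of multiplicity at most $m+2=d$ by sets of diameter less than $1$, which contradicts Lebesgue's theorem.
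\end{proof}

\end{document}
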